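\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\ra}{\rightarrow}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tor}{tor}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\title[Generic special cubic fourfolds]{Stable irrationality of generic special \\ cubic fourfolds over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $d\not\equiv 2 \pmod{12}$, the generic cubic fourfold of discriminant $d$ is not stably rational over the function field of its Hassett divisor. We also determine the discriminants for which a line and a surface defined over the ground field force a decomposition of the diagonal: they are those not divisible by four. The obstruction comes from a cubic threefold fixed by an involution.
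\end{abstract}

\maketitle

A \emph{labelling} of a smooth complex cubic fourfold $X$ is a saturated rank-two lattice of Hodge classes in $H^4(X,\bZ)$ containing the square $h^2$ of the hyperplane class. Cubics with a labelling of discriminant $d$ form an irreducible divisor $\cC_d$ in moduli, non-empty exactly when $d>6$ and $d\equiv 0,2 \pmod 6$ \cite{Has00}. Throughout, $d$ is such an integer. The following is known:
\begin{itemize}
\item Members of $\cC_{14}$, $\cC_{26}$, $\cC_{38}$ and $\cC_{42}$ are rational (see \cite{RS}), and rational cubics are dense in $\cC_8$ \cite{Has99} and in $\cC_{18}$ \cite{AHTV}.
\item The very general cubic fourfold is irrational \cite{KKPY}, as are the very general members of infinitely many $\cC_d$ \cite{Fay,Gue,OAI}.
\item If $4\nmid d$, members of $\cC_d$ have a decomposition of the diagonal \cite{Voi17}.
\end{itemize}
Stable rationality is much less understood. It fails for very general cubic threefolds \cite{EGFS} and very general hypersurfaces of degree at least four \cite{BBPZ,Hot}. It is not known to fail for any smooth complex cubic fourfold.

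Let $V_d$ be the divisor over $\cC_d$ in the space $V\subset\bP^{55}$ of smooth cubics, and put $k_d=\bC(V_d)$. The \emph{generic cubic fourfold of discriminant $d$} is the tautological cubic $\cX_d$ over $k_d$. We prove:

\begin{theo}\label{theo:main}
If $d\not\equiv 2\pmod{12}$, then no odd multiple of the diagonal of $\cX_d$ decomposes over $k_d$. In particular, over $k_d$ and over each of its extensions of odd degree, $\cX_d$ is neither stably nor retract rational, and has no unirational parametrization of odd degree.
\end{theo}

This covers cubics containing a plane ($d=8$), the sextic del Pezzo fibrations of \cite{AHTV} ($d=18$), and the geometrically rational cubics of discriminant $42$. The cases $4\mid d$ and $d\equiv 6\pmod{12}$ differ in nature. Define the discriminant of a two-dimensional cycle $Z$ to be $3Z^2-(h^2.Z)^2$.

\begin{theo}\label{theo:sharp}
The following are equivalent:
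\begin{enumerate}
\item $d$ is not divisible by four;
\item if a smooth cubic fourfold over a field $k$ of characteristic zero has a line and a cycle of discriminant $d$, both defined over $k$, then it has a decomposition of the diagonal over $k$.
\end{enumerate}
When $4\mid d$ there is a counterexample to (2) over $\bC(t)$.
\end{theo}

These results fall short of the main open question. We do not prove that $\cX_d$ remains stably irrational over the algebraic closure of $k_d$; see Remark~\ref{rema:limit}.

The analog of Theorem~\ref{theo:main} for the generic point of $V$ is due to Chatzistamatiou and Levine \cite{CL}. They and Colliot-Th\'el\`ene \cite{CT} give further stably irrational cubics over non-closed fields. An obstruction at the generic point of $V$ may disappear on a divisor, so their theorem does not imply ours. The implication $(1)\Rightarrow(2)$ over $\bC$ is Voisin's theorem; our Theorem~\ref{theo:sharp} extends it to other fields and shows that her hypothesis is then sharp.

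Our examples are quadratic twists of cubic fourfolds with an Eckardt point. The twisting involution fixes a cubic threefold, and we carry the obstruction of Engel, de Gaay Fortman and Schreieder \cite{EGFS} from the threefold to the twist. The model is the obstruction of Bogomolov and Prokhorov \cite{BP}, who used a fixed curve of positive genus on a rational surface.

Section~\ref{sect:eckardt} produces Eckardt cubics with the required labellings. Section~\ref{sect:basics} recalls torsion orders and cycle modules, which we use in Section~\ref{sect:constructing} to build the obstruction. Theorem~\ref{theo:main} is proved in Section~\ref{sect:generic} and Theorem~\ref{theo:sharp} in Section~\ref{sect:secants}. Section~\ref{sect:example} shows that the twisted cubics can be geometrically rational.

\section{Eckardt cubic fourfolds and their labellings}
\label{sect:eckardt}

Let $f$ be a cubic form and $\lambda\ne0$ a linear form in $x_0,\dots,x_4$. Put
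\begin{gather*}
\Phi=f+\lambda y^2,\qquad X=\{\Phi=0\}\subset\bP^5,\\
Y=\{f=0\}\subset\bP^4,\qquad S=Y\cap\{\lambda=0\}.
\end{gather*}
By the Jacobian criterion, $X$ is smooth if and only if $Y$ and $S$ are. We then call $X$ an \emph{Eckardt cubic}. The involution $\iota\colon y\mapsto -y$ has fixed locus $Y\sqcup\{e\}$, where $e=[0:\dots:0:1]$. The hyperplane section $\{\lambda=0\}$ of $X$ is the cone over $S$ with vertex $e$.

We use the theorem of \cite{EGFS}: outside a countable union of proper closed subsets of the space of cubic forms $f$, the threefold $Y$ has no decomposition of the diagonal.

\begin{theo}\label{theo:labellings}
Let $d\not\equiv2\pmod{12}$. There is an Eckardt cubic $X$ with a labelling $K$ of discriminant $d$ such that:
\begin{enumerate}
\item $Y$ has no decomposition of the diagonal;
\item $\iota^*K=K$; and
\item if $4\mid d$, then $K$ consists of integral combinations of planes in the cone over $S$.
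\end{enumerate}
\end{theo}

We first describe the two eigenlattices of $\iota^*$. Write $L=H^4(X,\bZ)$ and $L^\pm=\ker(\iota^*\mp1)$. The first proposition is due to Laza, Pearlstein and Zhang \cite{LPZ}; we include a short proof. Let $H\in\Pic(S)$ be the hyperplane class, and let $\kappa\colon\Pic(S)\ra L$ send a curve to the cone over it. Thus $\kappa(H)=h^2$.

\begin{prop}\label{prop:lattice}
The map $\kappa$ is an isomorphism onto $L^+$, and
\begin{equation}\label{eqn:cone}
\kappa(a).\kappa(b)=(H.a)(H.b)-2\,a.b.
\end{equation}
The lattice $L^-$ is even of signature $(14,2)$, and has a hyperbolic plane $U$ as an orthogonal summand.
\end{prop}
\begin{proof}
It suffices to check (\ref{eqn:cone}) on lines. A plane in $X$ has self-intersection $3$. The planes over two skew lines meet in the reduced point $e$, so their product is $1$. Two incident lines lie in a tritangent plane. The three resulting planes satisfy $P_1+P_2+P_3=h^2$, and intersecting with each $P_i$ gives $P_i.P_j=-1$ for $i\ne j$. This proves (\ref{eqn:cone}).

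We have $H^\perp\simeq E_6(-1)$, and $\bZ H\oplus H^\perp$ has index three in $\Pic(S)$. So $\kappa$ is injective, and its image is positive definite of discriminant $2^6$. If the image is not saturated, then $\kappa(a)/2\in L$ for some $a\notin2\Pic(S)$. The number $H.a=h^2.\kappa(a)$ is even, so after subtracting an even multiple of a line we have $a\in H^\perp$. Each non-zero class of $E_6/2E_6$ contains a vector of norm $2$ or $4$, so we may assume $a^2\in\{-2,-4\}$. Then $\kappa(a)/2$ is a Hodge class orthogonal to $h^2$, of square $1$ or $2$. Square $1$ is impossible since the primitive cohomology is even, and square $2$ would give a labelling of discriminant $6$. So the image is saturated.

The fixed locus of $\iota$ has Euler characteristic $-5$. By the Lefschetz formula, $L^+$ and $L^-$ have ranks $7$ and $16$. The cones are $\iota$-invariant, so they make up $L^+$. Its orthogonal complement $L^-$ is even of signature $(14,2)$, and its discriminant group has at most six generators. It splits off $U$ by \cite[Cor.~1.13.5]{Nik}.
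\end{proof}

In particular, the cycle $\kappa(a)$ has discriminant
\begin{equation}\label{eqn:disc}
2\bigl((H.a)^2-3a^2\bigr).
\end{equation}
This is non-negative, and divisible by four because $a^2\equiv H.a\pmod2$.

\begin{prop}\label{prop:moving}
Let $\eta\in L^-$ be non-zero. If $f$ is fixed and $\lambda$ moves in an open set, then $\eta$ is not everywhere a Hodge class.
\end{prop}
\begin{proof}
We use Griffiths' description of primitive cohomology \cite[Ch.~6]{VoiBook}. Let $\Omega$ be the standard section of $K_{\bP^5}(6)$. For a form $P$ of degree $3m-6$, write $[P]$ for the residue of $P\Omega/\Phi^m$. These classes span the primitive cohomology, and $[1]$ spans $H^{3,1}(X)$. For any partial derivative $\partial$ we have
\[
[P]=[P\Phi],\qquad [\partial Q]=m[Q\,\partial\Phi]\quad\text{if }\deg Q=3m-5.
\]
Since $\iota^*\Omega=-\Omega$, the space $L^-\otimes\bC$ is spanned by the classes $[p(x)y^{2j}]$. Here $\deg p\equiv j\pmod 3$. Let $W_r$ be the span of those with $\deg p-j=3r$. We claim that all the $W_r$ coincide.

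Taking $Q=py^{2j+1}$ and $\partial=\partial_y$ gives
\begin{equation}\label{eqn:parts}
(2j+1)[py^{2j}]=2m[p\lambda y^{2j+2}].
\end{equation}
Together with $[P]=[P\Phi]$, this yields
\[
[pfy^{2j}]=\Bigl(1-\frac{2j+1}{2m}\Bigr)[py^{2j}].
\]
The coefficient is non-zero, so $W_r\subset W_{r+1}$.

For the other inclusion, (\ref{eqn:parts}) lets us assume $\deg p\ge6$. Since $Y$ is smooth, we can then write $p=\sum_i g_i\partial_if$. Each term
\[
[g_i(\partial_if)y^{2j}]=\frac1{m-1}[(\partial_ig_i)y^{2j}]-[g_i(\partial_i\lambda)y^{2j+2}]
\]
lies in $W_{r-1}$. This proves the claim, so $W_0=L^-\otimes\bC$.

The derivatives of all orders of $\Omega/\Phi^2$ with respect to the coefficients of $\lambda$ are non-zero multiples of the forms $x^\alpha y^{2|\alpha|}\Omega/\Phi^{2+|\alpha|}$. Their residues span $W_0$. If $\eta.[1]$ vanished identically in $\lambda$, then $\eta$ would be orthogonal to $L^-$, hence zero.
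\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:labellings}]
Suppose first that $4\mid d$, so that $d\equiv0$ or $8\pmod{12}$. Take any Eckardt cubic satisfying (1). By Proposition~\ref{prop:lattice}, we need a class $a\in\Pic(S)$, primitive in $\Pic(S)/\bZ H$, for which (\ref{eqn:disc}) equals $d$.

Use the standard basis $E_0,\dots,E_6$, with $H=3E_0-E_1-\dots-E_6$. For $i=1,2,3$ put
\[
\ell_i=E_0-E_{2i-1}-E_{2i},\qquad r_i=E_{2i-1}-E_{2i},
\]
and put $r_4=2E_0-E_1-\dots-E_6$. The $r_i$ are mutually orthogonal of square $-2$, and are orthogonal to $H$ and to the lines $\ell_j$. For $d=12$ take $a=r_1$. Otherwise, let $r=\sum n_ir_i$ and $n=\sum n_i^2$, and take
\[
a=\ell_1+r\quad(d=8+12n),\qquad a=\ell_1-\ell_2+r\quad(d=24+12n).
\]
Every $n\ge0$ occurs, by the four-square theorem. If exactly two of the $n_i$ are odd, we arrange that they are $n_1$ and $n_3$.

Intersection with $\ell_3-\ell_1$ kills $H$ and takes the value $2$ on $a$. So it suffices to check that $a\not\equiv0,H\pmod2$. Comparing degrees modulo two, this can only fail if $r\equiv r_2+r_3$ in the first case, or $r\equiv r_1+r_2$ in the second. But $r_4\equiv r_1+r_2+r_3$, so $r$ is congruent to $0$, to some $r_i$, or to $r_1+r_3$. Hence $K=\langle h^2,\kappa(a)\rangle$ is the labelling we want.

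Now suppose $d\equiv6\pmod{12}$, so $d\ge18$. Fix one Eckardt cubic, with its lattices $L\supset L^-\supset U$. Choose a primitive $\eta\in U$ with $\eta^2=d/3$. Since $U$ is unimodular, $L^+\oplus\bZ\eta$ is saturated in $L$. For a very general period point in $(L^-\cap\eta^\perp)\otimes\bC$, it is the lattice of Hodge classes. The discriminant of $\kappa(a)+s\eta$ is the sum of (\ref{eqn:disc}) and $s^2d$, so it is never $2$ or $6$. The image of the period map is the complement of the divisors of discriminants $2$ and $6$ \cite{Laz,Loo}. Thus our period point comes from a smooth cubic $X$.

The isometry $\iota^*$ of $L$ preserves $h^2$ and this Hodge structure. By the Torelli theorem \cite{Voi86}, \cite[Ch.~6]{Huy}, it is induced by a linear involution of $X$. Lift the involution to $\bC^6$ so that it fixes the equation of $X$, and let $s$ be the dimension of its $(-1)$-eigenspace. That eigenspace gives a linear subspace of $X$, so $1\le s\le3$. The fixed locus is the disjoint union of $\bP^{s-1}$ and a smooth cubic of dimension $4-s$, with Euler characteristic $-5$, $11$ or $3$ respectively. The Lefschetz formula forces $s=1$. So $X$ is an Eckardt cubic, and $K=\langle h^2,\eta\rangle$ is a labelling satisfying (2).

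It remains to arrange (1). For nearby pairs $(f,\lambda)$, the class $\eta$ is Hodge exactly where the holomorphic function $\eta.[1]$ vanishes. By Proposition~\ref{prop:moving}, this function is not identically zero when $f$ is held fixed. By Weierstrass preparation, its zero set projects onto a neighborhood of $f$. That neighborhood contains forms satisfying (1).
\end{proof}

\section{Torsion orders and cycle modules}
\label{sect:basics}

Let $X$ be smooth, projective and geometrically integral over a field $k$ of characteristic zero. Its generic point defines a class $\delta_X\in\CH_0(X_{k(X)})$. The \emph{torsion order} $\tor(X)$ is the order of $\delta_X$ modulo the image of $\CH_0(X)$. Equivalently, it is the least positive multiple of the diagonal that decomposes. We need three standard properties \cite{CL,CTP}:
\begin{itemize}
\item[(T1)] If $k'/k$ is finite, then $\tor(X)$ divides $[k':k]\tor(X_{k'})$.
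\item[(T2)] If $X$ is stably or retract rational, then $\tor(X)=1$. In general, $\tor(X)$ divides the degree of any unirational parametrization. In particular, it divides $2$ for a smooth cubic hypersurface containing a line over $k$.
\item[(T3)] In a smooth projective family over a regular local ring, the torsion order of the special fiber divides that of the generic fiber.
\end{itemize}
Over a discrete valuation ring, (T3) is specialization of zero-cycles. The general case follows by using a regular system of parameters.

Now fix a smooth complex cubic threefold $Y$. For finitely generated fields $F/\bC$, consider the groups of zero-cycles with coefficients in Milnor $K$-theory,
\[
A_0(Y_F,K_n)=\operatorname{coker}\Bigl(\bigoplus_{\dim z=1}K_{n+1}(F(z))\ra\bigoplus_{\dim z=0}K_n(F(z))\Bigr).
\]
They form a cycle module \cite[\S7]{Ros}. Its use to detect decompositions of the diagonal is due to Merkurjev \cite{Mer}. The norm to $K_n(F)$ is split by a point of $Y$, so its kernel $M_n(F)$ is again a cycle module. We have $M_{-1}=0$, and $M_0(F)$ is the degree-zero part of $\CH_0(Y_F)$. The group $M_0(F)$ is unchanged by purely transcendental extensions, and $M_0(\bC)=0$.

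A divisorial valuation $v$ of $F$, with residue field $\kappa_v$, gives a residue map $\partial_v\colon M_1(F)\ra M_0(\kappa_v)$. We use the following facts:
\begin{itemize}
\item[(M1)] Let $c\in M_1(F)$, and let $w$ be a divisorial valuation of an extension of $F$. If $w$ is trivial on $F$, then $\partial_wc=0$. If $w$ extends $v$ with ramification index $m$, then $\partial_wc$ is $m$ times the image of $\partial_vc$ \cite[Def.~1.1]{Ros}.
\item[(M2)] The complex of residues on an affine space over $\bC$ is exact in positive codimension \cite[Prop.~8.6]{Ros}.
\item[(M3)] Let $X$ be as above, with $k$ finitely generated over $\bC$. If $c\in M_1(k(X))$ has zero residue along every prime divisor of $X$, then $\tor(X)\,c$ comes from $M_1(k)$.
\end{itemize}
For (M3), recall that such a class can be evaluated on $\CH_0(X_F)$, compatibly with extensions $F/k$, and that its value on $\delta_X$ is $c$ itself \cite[\S2]{Mer}.

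\section{Constructing the obstruction}
\label{sect:constructing}

\begin{theo}\label{theo:twist}
Let $X=\{f+\lambda y^2=0\}$ be an Eckardt cubic such that $Y$ has no decomposition of the diagonal. Then the smooth cubic fourfold
\[
X_t=\{f+t\lambda y^2=0\}
\]
over $k=\bC(t)$ has torsion order two.
\end{theo}
\begin{proof}
The lines of $Y$ lie on $X_t$, so $\tor(X_t)$ divides $2$. By (M3), it suffices to find an unramified class in $M_1(k(X_t))$ that does not come from $M_1(k)$.

Choose $o\in Y(\bC)$ and put
\[
\epsilon=\delta_Y-o\in M_0(\bC(Y)).
\]
It is non-zero by hypothesis, and $2\epsilon=0$ by (T2). Choose coordinates with $\lambda=x_0$. Let $\bA^4\subset\bP^4$ be the chart $x_0=1$, and let $F=\bC(\bA^4)$. Since $M_{-1}=0$, the class $\epsilon$ placed on the divisor $Y\cap\bA^4$ is a cocycle. By (M2), there is a class
\[
c\in M_1(F)
\]
with residue $\epsilon$ along $Y\cap\bA^4$, and residue zero along every other prime divisor of $\bA^4$. Projection from $e$ embeds $F$ in $k(X_t)$.

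We claim that $c$ is unramified on $X_t$. Let $w$ be the valuation of a prime divisor $D\subset X_t$. Note that $w(t)=0$.

Suppose first that $D$ meets the chart $x_0=1$. This chart of $X_t$ is a flat double cover of $\bA^4_k$, so it is flat over $\bA^4_\bC$. Hence $w$ is either trivial on $F$, or extends the valuation of a prime divisor of $\bA^4_\bC$. By (M1), the residue vanishes unless that divisor is $Y\cap\bA^4$. In that case the ramification index is
\[
w(f)=w(ty^2)=2w(y).
\]
So the residue is an even multiple of $\epsilon$, and again vanishes.

The only other prime divisor is the cone $D=\{x_0=0\}$ over $S$. Work in the chart $x_1=1$. The center of $w$ on $\bP^4_\bC$ is $S=\{x_0=f=0\}$. The function $f/x_0=-ty^2$ is a unit at $D$, and its restriction to $D$ is transcendental over $\bC(S)$. So $w$ extends the valuation $v$ of the exceptional divisor of the blow-up of $\bP^4_\bC$ along $S$. That divisor is a $\bP^1$-bundle over the rational surface $S$. Thus $\kappa_v$ is purely transcendental over $\bC$, and $M_0(\kappa_v)=0$. Hence $\partial_vc=0$, and the claim follows from (M1).

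Finally, we show that $c$ does not come from $M_1(k)$. In the chart $x_0=1$ we have $t=-f/y^2$, so
\[
k(X_t)=F(y)
\]
with $y$ transcendental over $F$. Let $w_0$ be the valuation of the divisor $\{f=0\}\subset\bA^4\times\bA^1$. Its residue field is $\bC(Y)(y)$, and $\partial_{w_0}c$ is the image of $\epsilon$, which is non-zero. On the other hand, $w_0$ restricts to the $t$-adic valuation on $k$. So the residue at $w_0$ of any class from $M_1(k)$ lies in the image of $M_0(\bC)=0$.
\end{proof}

\section{Stable irrationality of the generic cubics}
\label{sect:generic}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Let $\tilde V_d$ be the space of pairs $(X,K)$, where $X\in V$ and $K$ is a labelling of discriminant $d$. The local period map on $V$ is a submersion. So near a given cubic, $V_d$ is a finite union of smooth branches, one for each labelling of discriminant $d$. It follows that $\tilde V_d$ is the normalization of $V_d$, and that it is smooth; compare \cite[\S3]{Has00}. Its function field is $k_d$.

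Take $X$ and $K$ as in Theorem~\ref{theo:labellings}, and consider the embedded curve
\[
\bC^*\ra V_d,\qquad t\mapsto\{f+t\lambda y^2=0\}.
\]
Rescaling $y$ by $\sqrt t$ identifies each member with $X$, so the monodromy of this family is $\iota^*$. Since $\iota^*K=K$, the curve lifts holomorphically to $\tilde V_d$. The lift is algebraic, because $\tilde V_d\ra V_d$ is finite.

The generic point of the lifted curve is a point of the smooth variety $\tilde V_d$ with residue field $\bC(t)$. The universal cubic has fiber $X_t$ there. By Theorem~\ref{theo:twist} and (T3), the torsion order of $\cX_d$ is even. The remaining assertions follow from (T1) and (T2).
\end{proof}

\begin{rema}
The conclusion persists when we adjoin a generic line. Indeed, the relative variety of lines is smooth over $\tilde V_d$, and any line of $Y$ lifts our curve to it. So over the function field of its variety of lines, $\cX_d$ has torsion order exactly two.
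\end{rema}

\section{Secant lines and the diagonal}
\label{sect:secants}

Let $X$ be a smooth cubic fourfold over a field $k$ of characteristic zero. Let $\Sigma\subset X$ be a smooth surface over $k$, not necessarily connected. Secant lines to surfaces were used in \cite{HT,Lai} to construct unirational parametrizations, and in \cite{Voi17} to study the diagonal over $\bC$; see also \cite{Odd}. The version below needs no hypothesis on $\CH_0(\Sigma)$, and $k$ need not be closed.

Let $P\ra\Sigma^{[2]}$ be the family of lines spanned by length-two subschemes of $\Sigma$. Let $N\ge0$ be the degree of the natural map $q\colon P\ra\bP^5$, that is, the number of apparent double points of $\Sigma$.

\begin{prop}\label{prop:secants}
The torsion order of $X$ divides $N$. Moreover, $2N$ is congruent modulo four to the discriminant of $\Sigma$.
\end{prop}
\begin{proof}
Let $F=k(X)$, and let $x\in X(F)$ be the generic point. Represent the refined pullback $q^![x]$ by a zero-cycle $\sum n_jp_j$, of degree $N$, supported on $q^{-1}(x)$. Over its residue field, each $p_j$ gives a line $\ell_j$ through $x$ and a length-two subscheme $Z_j\subset\ell_j\cap\Sigma$. Over that field,
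\begin{equation}\label{eqn:secant}
x+[Z_j]=X.\ell_j=h^4\quad\text{in }\CH_0(X).
\end{equation}
If $\ell_j\not\subset X$, this holds because $x\notin\Sigma$. If $\ell_j\subset X$, it holds because all zero-cycles of degree three on $\ell_j$ are equivalent.

Push (\ref{eqn:secant}) forward to $X_F$ and sum with the multiplicities $n_j$. We get $Nx+\xi=Nh^4$, where $\xi$ is the image of $q^*[x]\in\CH_0(P_F)$ under the correspondence given by the universal subscheme. On $\bP^5_F$, the point $x$ is rationally equivalent to a $k$-point. So $\xi$ comes from $\CH_0(X)$, and hence so does $Nx$.

For the congruence, let $n=\deg\Sigma$. The double point formula \cite[\S9.3]{Ful} and the self-intersection formula \cite[\S4.1]{Has00} read
\begin{align*}
2N&=n^2-10n-5h.K_\Sigma-K_\Sigma^2+c_2(\Sigma),\\
\Sigma^2&=6n+3h.K_\Sigma+K_\Sigma^2-c_2(\Sigma).
\end{align*}
By adjunction, $h.K_\Sigma\equiv n\pmod2$. Adding the two formulas, we find
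\[
2N\equiv n^2+2n-\Sigma^2\equiv3\Sigma^2-n^2\pmod4. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:sharp}]
Suppose $4\nmid d$, and let $X$ carry a line and a cycle $Z$ of discriminant $d$ over $k$. We smooth $Z$ by Kleiman's method \cite{Kle}. The structure sheaf of a surface $Z'\subset X$ has $c_1=0$ and $c_2=-[Z']$ \cite[Ex.~15.3.1]{Ful}. So some class in $K_0(X)$ has $c_1=0$ and $c_2=Z$. After adding copies of a suitable $\cO(-m)$, it is the class of a vector bundle of rank $r\ge2$. After twisting, we get a globally generated bundle $E$ with $c_2(E)\in Z+\bZ h^2$.

Take $r-1$ general sections of $E$ over $k$. They degenerate along a smooth surface $\Sigma$ of class $c_2(E)$, since the next degeneracy locus has codimension six. This surface has discriminant $d\equiv2\pmod4$, so $\tor(X)$ is odd by Proposition~\ref{prop:secants}. It also divides two, by (T2). Thus (2) holds.

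Suppose $4\mid d$, and take $X$ as in Theorem~\ref{theo:labellings}. The lines of $Y$ and the planes in the cone over $S$ lie on $X_t$, and are defined over $\bC(t)$. So $X_t$ has a line and a cycle of discriminant $d$ over $\bC(t)$. By Theorem~\ref{theo:twist}, it has no decomposition of the diagonal.
\end{proof}

\begin{rema}
For $d=18$, the labelling in Theorem~\ref{theo:labellings} is $\langle h^2,\eta\rangle$ with $\eta^2=6$. The elliptic ruled surfaces and the sextic del Pezzo surfaces of \cite{AHTV} have the classes $2h^2\pm\eta$, which $\iota$ exchanges. By Theorem~\ref{theo:sharp}, the obstruction disappears over any field where a line and one of these surfaces are defined.
\end{rema}

\section{Geometrically rational examples}
\label{sect:example}

\begin{prop}\label{prop:rational}
For every smooth cubic threefold $Y=\{f=0\}$, there is a linear form $\lambda$ such that $X=\{f+\lambda y^2=0\}$ is smooth and rational.
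\end{prop}
\begin{proof}
The proof of Proposition~\ref{prop:moving} shows that the line $H^{3,1}(X)$ moves with $\lambda$. Choose $\lambda$ at which its derivative is non-zero. Since $h^{1,3}=1$, Green's density criterion \cite[5.3.4]{VoiBook} applies: the classes in $L\otimes\bR$ that acquire type $(2,2)$ for some nearby $\lambda$ contain a non-empty open cone. Such a cone meets every coset of $2L$ in $L$.

Let $\Pi$ be the plane over a line of $S$; it deforms with $\lambda$. The residual quadric class $Q=h^2-\Pi$ is primitive in $L$, by Proposition~\ref{prop:lattice}. As $L$ is unimodular, some coset of $2L$ has odd intersection with $Q$. So for some nearby $\lambda$, there is an integral Hodge class having odd intersection with $Q$. It is algebraic \cite{Voi13}, and so $X$ is rational by \cite{Has99}.
\end{proof}

\begin{coro}
There is a rational cubic fourfold with an Eckardt involution that is not stably linearizable. The counterexamples in Theorem~\ref{theo:sharp} can be chosen rational over $\bC(\sqrt t)$.
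\end{coro}
\begin{proof}
Apply Proposition~\ref{prop:rational} to a threefold $Y$ without a decomposition of the diagonal. The cubic $X_t$ is the twist of $(X,\iota)$ by $\bC(\sqrt t)/\bC(t)$. If $\iota$ were stably linearizable, then $X_t$ would be stably rational by Hilbert's Theorem 90, contradicting Theorem~\ref{theo:twist}. For the last assertion, recall that the case $4\mid d$ of Theorem~\ref{theo:labellings} allows any $\lambda$ for which $X$ is smooth.
\end{proof}

\begin{rema}\label{rema:limit}
In these examples the obstruction of Section~\ref{sect:constructing} vanishes after a quadratic extension of $\bC(t)$. Thus the hypothesis on $Y$ alone does not give stable irrationality over an algebraically closed field. Whether a very general complex cubic fourfold is stably irrational remains open.
\end{rema}

\end{document}
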